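# Singular values of sparse random rectangular matrices: the hard edge at bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the bi-adjacency matrix of a bipartite Erdős–Rényi graph on $N$ vertices, with aspect ratio $\gamma\ge1$, bounded average degree $d$, and independent edge weights. We determine the limit law of its smallest positive singular values for every $\gamma>1$ and $d>0$, and for $\gamma=1$ and $d<e$. The weights may have any integrable law whose density is bounded, and bounded below near the origin. After multiplication by $N^{1/\alpha}$, these singular values converge to a Poisson process, and their singular vectors are localized on boundedly many coordinates. The exponent is explicit. For Gaussian weights, $\alpha=\frac2\pi\arccos\theta$, where $\theta$ is determined by the Karp–Sipser equations. The number of singular values in $(0,\sigma]$ is asymptotic to $c_\star N\sigma^\alpha$ on all intermediate scales. For square matrices with $d>e$, the exponent of the limiting spectral measure drops to $\alpha/2$.

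## 1. Introduction

The smallest positive singular value of a matrix governs the stability of least squares problems. For a dense rectangular random matrix, the Bai–Yin theorem [2] places it at the left edge of the Marčenko–Pastur law. It is natural to ask what replaces this statement for sparse matrices.

Let $A\in\{0,1\}^{n\times m}$ be the bi-adjacency matrix of the bipartite Erdős–Rényi graph $\mathcal G(n,m,p)$, and put $N=n+m$. Let $W$ be an independent matrix of i.i.d. copies of a real random variable $w$. We study the Hadamard product
$$M=W\circ A .$$

Dumitriu and Zhu [11] proved that the Bai–Yin law survives when the degrees are much larger than $\log N$. Dumitriu, Wang, Wang and Zhu [10] treated degrees of order $\log N$, for the centered matrix $A-\mathbb EA$ and for bounded centered weights. They showed that single vertices of low degree create outliers inside the gap. Their left-edge results require the graph to be connected. Here we treat bounded degrees, where both kernels of $M$ have linear dimension and the gap has closed.

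### 1.1. Formulation of the problems

Fix $\gamma\ge1$ and $d>0$, and set
$$n=\lfloor\gamma m\rfloor,\qquad p=d/\sqrt{mn},\qquad d_1=d/\sqrt\gamma,\qquad d_2=d\sqrt\gamma .$$
Write $\sigma_1\le\sigma_2\le\cdots$ for the **positive** singular values of $M$, and $\mathcal N(\sigma)$ for the number of them in $(0,\sigma]$. We ask how small $\sigma_1$ is, how it fluctuates, and which structures in the graph produce it.

Among the positive solutions of
$$\xi=d_2e^{-\zeta},\qquad \zeta=d_1e^{-\xi},\tag{1.1}$$
choose one that maximizes $\xi+\zeta+\xi\zeta$. Define
$$\theta=\xi\zeta,\qquad \varphi(a)=\mathbb E|w|^a\,\mathbb E|w|^{-a}.$$
By Lemma A.1, $\theta$ is well defined, and $\theta<1$ unless $(\gamma,d)=(1,e)$. We exclude that point.

**Assumption 1.1 (Weights).** For some $\beta\in(0,1)$,
$$\mathbb E|w|^\beta<\infty,\qquad \sup_{x\in\mathbb R}\mathbb E|w-x|^{-\beta}<\infty,\qquad \theta\varphi(\beta)>1 .$$

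This holds for all $\gamma$ and $d$ if $w$ is integrable and has a bounded density that is bounded below on some interval $(0,\varepsilon)$. Indeed, in that case $\varphi(a)\to\infty$ as $a\uparrow1$.

The function $\varphi$ is even and strictly convex, with $\varphi(0)=1$. So there is a unique $\alpha\in(0,\beta)$ with
$$\theta\,\varphi(\alpha)=1.\tag{1.2}$$
Decreasing $\beta$ if necessary, we assume $\alpha<\beta<2\alpha$.

**Assumption 1.2 (Shape).** Either $\gamma>1$, or $\gamma=1$ and $d<e$.

### 1.2. The smallest singular values

**Theorem 1.3 (Limit law and localization).** Under Assumptions 1.1 and 1.2, the following hold with the constant $c_\star\in(0,\infty)$ of (1.5).

1. The points $N^{1/\alpha}\sigma_j$ converge in distribution to a Poisson process on $[0,\infty)$ whose mean measure gives mass $c_\star x^\alpha$ to $[0,x]$. In particular,
$$\mathbb P\big(N^{1/\alpha}\sigma_1>x\big)\longrightarrow e^{-c_\star x^\alpha}.$$
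2. For every $j$ and $\delta>0$ there is $L$ such that the following holds with probability at least $1-\delta$ for large $N$. Every unit left or right singular vector of $\sigma_1,\dots,\sigma_j$ is within distance $\delta$ of a vector with at most $L$ nonzero coordinates.

For centered Gaussian weights, $\varphi(a)=1/\cos(\pi a/2)$. Thus **the smallest positive singular value of a sparse Gaussian matrix has order**
$$N^{-\pi/(2\arccos\theta)},$$
**with Weibull fluctuations.** For weights uniform on $[-1,1]$, one gets $\alpha=\sqrt{1-\theta}$.

To define $c_\star$, let $(j_k)$ be a Poisson process on $\{1,2,\dots\}$ with intensity $\zeta\xi^j/j!$ at $j$. Consider the distributional equation
$$R=1+\sum_k w_k^2\Big(\sum_{l=1}^{j_k}\frac{w_{kl}^2}{R_{kl}}\Big)^{-1},\tag{1.3}$$
with independent copies of $w$ and $R$ on the right. Its iterates $R^{(\ell)}$, started from $R^{(0)}=1$, increase to a solution $R_1$. Define $R_2$ by exchanging $\xi$ and $\zeta$. Both are finite by Lemma 3.1.

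Separating the terms with $j_k=1$ gives
$$R_i=Q_i+\sum_{k=1}^{D}C_kR_{i,k},\qquad D\sim\mathrm{Poisson}(\theta),\quad C_k=(w_k/w_{k1})^2,\tag{1.4}$$
where $Q_i\ge1$ is independent of the sum. Then
$$c_\star=\frac{K_1K_2\,\mathbb E|w|^{-\alpha}}{(d_1+d_2)\,\alpha\,\varphi'(\alpha)},\qquad K_i=\mathbb E\Big[R_i^{\alpha/2}-\sum_{k\le D}(C_kR_{i,k})^{\alpha/2}\Big].\tag{1.5}$$

### 1.3. Estimating the number of small singular values

**Theorem 1.4 (Intermediate scales).** Under Assumptions 1.1 and 1.2, if $\sigma\to0$ and $N\sigma^\alpha\to\infty$, then $\mathcal N(\sigma)/(N\sigma^\alpha)\to c_\star$ in probability.

If $\mathbb Ew^2<\infty$, the empirical spectral distribution of $\left(\begin{smallmatrix}0&M\\M^{\mathsf T}&0\end{smallmatrix}\right)$ converges in probability to a deterministic measure $\mu$, determined by the local limit of the weighted graph [3]. For $\gamma=1$, it is also the limiting spectral measure of the weighted graph $\mathcal G(n,d/n)$. We find its exponent at zero for every $(\gamma,d)\ne(1,e)$.

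**Theorem 1.5 (Phase diagram).** Suppose that Assumption 1.1 holds and $\mathbb Ew^2<\infty$. As $\sigma\downarrow0$:

1. Under Assumption 1.2, $\mu((0,\sigma])\sim c_\star\sigma^\alpha$.
2. If $\gamma=1$ and $d>e$, then $\mu((0,\sigma])=\sigma^{\alpha/2+o(1)}$.

**Remark 1.6.** For $\mathcal G(n,4/n)$ with Gaussian weights, Kühn [21] found numerically that the spectral density diverges like $|x|^{-0.61}$. Here $\theta\approx0.400$, and part (2) corresponds to the density exponent $\alpha/2-1\approx-0.631$.

### 1.4. Related work

For dense square matrices, the limit law of the least singular value is due to Edelman [12], and its universality to Tao and Vu [24]. Rudelson and Vershynin [23] treated dense rectangular matrices. The lower bounds for sparse rectangular matrices in [10, 11, 16] need at least logarithmic degrees.

At bounded degree, the rank is well understood [4, 6, 14], and biregular graphs have a gap at zero [5]. Huang, Rudelson and Tikhomirov [17] showed, under an overlap condition, that random column subsets of very sparse matrices have vanishing least singular value. I know of no earlier result giving the order of $\sigma_1$ for independent entries at bounded degree.

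The closest work on $\mu$ is by Coste and Salez [7]. For unweighted $\mathcal G(n,d/n)$, they proved that $\mu((0,\sigma])=o(\sigma^2)$ if $d<e$, and that $\mu((0,\sigma])$ is not $o(\sigma)$ if $d>e$. Section 6 uses their vertex types and mass transport identity. The identity in Lemma 3.1 adapts an argument of Bordenave, Lelarge and Salez [4]. Equations (1.1) go back to Karp and Sipser [19].

Motrunich, Damle and Huse [22] proposed that rare strings of bonds create power-law densities of states in bipartite lattice models. Dorsch and Schulz-Baldes [8] proved power-law bounds in one dimension. We also use fractional moments in the spirit of Aizenman and Molchanov [1], and the renewal theory of Kesten [20] and Goldie [15] in its branching form [18].

### 1.5. Discussion of the technical conditions

Theorem 1.5(2) shows that Theorem 1.4 fails for $\gamma=1$ and $d>e$. We do not determine $\sigma_1$ in that case. The restriction $\beta<1$ comes from our use of subadditivity. Constant weights, for which (1.2) has no solution, are not covered, and neither are growing degrees.

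### 1.6. Notation

Constants $c,C>0$ do not depend on $N$ and may change between lines. We write whp for "with probability tending to one", and use $O_{\mathbb P}$ and $o_{\mathbb P}$ as usual. The pseudoinverse of $G$ is $G^+$, and $s_j(G)$ are its singular values. Put
$$\Theta(G)=\sum_j\min(1,s_j(G))=\min_{G=G'+G''}\big(\operatorname{rank}G'+\|G''\|_*\big),$$
where $\|\cdot\|_*$ is the nuclear norm. Thus $\Theta$ is subadditive, and $\Theta(G)\le\min(1,\|G\|)^\beta$ if $G$ has rank one. By Weyl's inequalities, for $0<\delta\le1$,
$$\#\{j:s_j(G)>u+\delta\}\le\#\{j:s_j(G')>u\}+\Theta(G-G')/\delta.\tag{1.6}$$

### 1.7. Organization

Section 2 deduces the results under Assumption 1.2 from three propositions. These are proved in Sections 3–5 and Appendix A. Section 6 proves Theorem 1.5(2). Appendix B contains moment and renewal estimates.

## 2. Outline and proofs of Theorems 1.3, 1.4 and 1.5(1)

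The mechanism is *path-to-singular-value*. Take a path that alternates between matched and unmatched edges of a maximum matching. It creates a small singular value when the product of its matched weights is much smaller than the product of its unmatched weights. The proof has three steps.

1. Split $M$ into a wide, a square and a tall block.
2. Show that the wide and tall blocks only attach independent factors to the ends of such paths. These blocks can contain a giant component.
3. Group the paths of the square block into orthogonal rank-one pieces, and count them.

### 2.1. The block decomposition

The Dulmage–Mendelsohn theorem [9] gives a unique partition of the rows and columns such that
$$M=\begin{pmatrix}F&M_{FS}&M_{FT}\\0&S&M_{ST}\\0&0&T\end{pmatrix},\tag{2.1}$$
where $S$ has a perfect matching, and $T$ and $F^{\mathsf T}$ satisfy the *strict Hall condition*: every nonempty set $J$ of columns has more than $|J|$ neighbouring rows. The rows of $T$ are exactly those missed by some maximum matching. Let the diagonal blocks have sizes $n_F\times m_F$, $s\times s$ and $n_T\times m_T$.

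Given these sizes, the *planted model* has independent blocks as follows.

- The columns of $T$ and the rows of $F$ are independent Bernoulli$(p)$ vectors, each conditioned to have at least two nonzero entries.
- The diagonal entries of $S$ are nonzero.
- Each remaining entry in the six blocks is nonzero with probability $p$, independently.

All nonzero entries carry independent copies of $w$.

**Proposition 2.1.** Whp,
$$|pn_T-\xi|+|pm_F-\zeta|+|ps-\theta|\le N^{-1/5}.\tag{2.2}$$
Condition on a partition satisfying (2.2), and move a uniformly chosen perfect matching of $S$ to the diagonal. The law of $M$ then has density $g_F(F)g_S(S)g_T(T)$ with respect to the planted model. Each factor is a uniformly bounded probability density, and $g_S$ is inversely proportional to the number of perfect matchings of $S$.

### 2.2. The path matrix

We now work in the planted model, assuming (2.2). Let $\mathcal D$ be the directed graph on $[s]$ with an arc $x\to y$ when $x\ne y$ and $S_{xy}\ne0$. For a directed path $\pi=(x_0,\dots,x_k)$, $k\ge0$, put $x(\pi)=x_0$, $y(\pi)=x_k$ and
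$$Z_\pi=\frac{(-1)^k}{S_{x_0x_0}}\prod_{i=1}^k\frac{S_{x_{i-1}x_i}}{S_{x_ix_i}} .$$
Give the vertices independent marks $q_y\sim Q_1$ and $q'_x\sim Q_2$, and define
$$B=\sum_\pi Z_\pi\sqrt{q'_{x(\pi)}q_{y(\pi)}}\;e_{x(\pi)}e_{y(\pi)}^{\mathsf T}.$$
Let $t\to\infty$ and $\lambda=Nt^{-\alpha}$. We assume that either $\lambda=1$ or $\lambda\to\infty$.

**Proposition 2.2.** There are marks independent of $(F,S,T)$, and matrices $U,V$ with orthonormal columns, such that
$$\Theta\big((M^+-UBV^{\mathsf T})/t\big)=o_{\mathbb P}(\lambda).$$
If $\lambda=1$, then for every $\delta>0$ there is $L$ such that, with probability at least $1-\delta$ for large $N$, $M^+$ is within $\delta t$ in norm of a matrix with at most $L$ nonzero entries.

**Proposition 2.3.** Tilt the law of $S$ by $g_S$. If $\lambda=1$, the singular values of $B/t$ converge to a Poisson process on $(0,\infty]$ with mean $c_\star u^{-\alpha}$ on $(u,\infty]$. If $\lambda\to\infty$, the number exceeding a fixed $u>0$ is $(1+o_{\mathbb P}(1))c_\star\lambda u^{-\alpha}$.

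### 2.3. Proofs of the theorems

The density in Proposition 2.1 is bounded, so Proposition 2.2 also holds for the true matrix. Under the true law, the marks remain independent of $S$, and $S$ has the tilted law. By (1.6), Proposition 2.3 therefore holds with $M^+$ in place of $B$.

The positive singular values of $M^+$ are the numbers $1/\sigma_j$. Taking $t=N^{1/\alpha}$ gives Theorem 1.3(1), and taking $t=1/\sigma$ gives Theorem 1.4.

If $u,v$ are left and right singular vectors for $\sigma_j$, then $v=\sigma_jM^+u$ and $u=\sigma_j(M^+)^{\mathsf T}v$. Since $N^{1/\alpha}\sigma_j$ is tight, the last assertion of Proposition 2.2 gives Theorem 1.3(2).

For Theorem 1.5(1), take continuity points $\sigma\downarrow0$ of $\mu$. Apply Theorem 1.4 with $N$ growing so fast that $\mathcal N(\sigma)/N=\mu((0,\sigma])+o_{\mathbb P}(\sigma^\alpha)$. Monotonicity extends the conclusion to all $\sigma$. ∎

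## 3. Bounding the tall block

Put $\Pi(z)=\zeta(e^{\xi z}-1-\xi z)$. In this section $T$ is planted, and we only assume $pn_T\to\xi$ and $pm_T\to\Pi(1)=d_1-\zeta-\theta$. Everything also applies to $F^{\mathsf T}$, with $R_2$ in place of $R_1$.

For $0\le k\le\log^2N$, let $T_k$ be $T$ without its first $k$ rows and first $k$ columns. Let $P$ be the orthogonal projection onto $\ker T_k^{\mathsf T}$, and put
$$r_i=P_{ii}^{-1/2}=\min\{\|f\|:f_i=1,\ T_k^{\mathsf T}f=0\}\in[1,\infty].$$
Let $P^{[i,\ell]}\succeq P$ be the corresponding projection when only the columns within graph distance $2\ell-1$ of row $i$ are kept.

The local limit of $T_k$, seen from a row, is the Galton–Watson tree underlying (1.3). On a tree, minimizing $\|f\|^2$ branch by branch gives exactly that recursion. Hence $P^{[i,\ell]}_{ii}$ converges in law to $1/R^{(\ell)}$, uniformly in $k$.

### 3.1. The kernel is local

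**Lemma 3.1.** We have $R_1<\infty$ almost surely, and
$$\lim_{\ell\to\infty}\limsup_{N\to\infty}\mathbb E\|(P^{[i,\ell]}-P)e_i\|^2=0.\tag{3.1}$$
For every $\varepsilon>0$ there is $L$ such that, with probability $1-O(1/N)$ uniformly in $k$, at most a fraction $\varepsilon$ of the rows have $r_i>L$.

*Proof.* Let $z=\mathbb P(R_1=\infty)<1$. In (1.3), let $R^{\setminus k}$ be the right side without its $k$-th term, and put
$$\omega_k=\frac{w_k^2/R^{\setminus k}}{w_k^2/R^{\setminus k}+\sum_lw_{kl}^2/R_{kl}},\qquad 0/0=0 .$$
We compute $\mathbb E\sum_k\omega_k$ in two ways. By the Mecke formula and the exchangeability of the $j_k+1$ terms in the denominator, it equals
$$\sum_{j\ge1}\frac{\zeta\xi^j}{j!}\cdot\frac{1-z^{j+1}}{j+1}=\frac{\Pi(1)-\Pi(z)}{\xi}.$$

On the other hand, $\sum_k\omega_k$ equals $1-1/R_1$, $1$ or $0$ according as (1.3) has zero, one or several infinite terms. The number of infinite terms is Poisson, and vanishes with probability $1-z$. So the expectation also equals $1-z-\mathbb E[1/R_1]-(1-z)\log(1-z)$. With $\Psi$ as in Lemma A.1, the two expressions give
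$$\xi\,\mathbb E[1/R_1]=\xi-\Pi(1)+\Psi(\xi(1-z))-\Psi(\xi).$$

Dimension counting gives $\operatorname{tr}P\ge n_T-m_T$. Since $P_{ii}\le P_{ii}^{[i,\ell]}$, it follows that $\mathbb E[1/R_1]\ge1-\Pi(1)/\xi$. As $\xi$ is the unique maximizer of $\Psi$, we must have $z=0$ and equality. Now (3.1) follows from $\|(P^{[i,\ell]}-P)e_i\|^2=P_{ii}^{[i,\ell]}-P_{ii}$ and the trace bound.

For the last claim, choose $L$ with $\mathbb P(R_1>L^2/3)\le\varepsilon/4$. Then choose $\ell$ with $\mathbb E[1/R^{(\ell)}]-\mathbb E[1/R_1]\le\varepsilon/(4L^2)$. A row with $r_i>L$ has either $P^{[i,\ell]}_{ii}<2L^{-2}$ or $P^{[i,\ell]}_{ii}-P_{ii}\ge L^{-2}$. The average over rows of a bounded function of the radius-$2\ell$ ball has variance $O(1/N)$, by the Efron–Stein inequality applied to the columns. Chebyshev's inequality and the trace bound show that each alternative applies to a fraction at most $\varepsilon/2$ of the rows, with probability $1-O(1/N)$. ∎

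### 3.2. Fractional moments

We need one anti-concentration bound. Let $P$ be a fixed projection. Let $v$ have independent copies of $w$ on a fixed support that contains two rows $i,i'$. If $r_i<\infty$, then
$$\|Pv\|\ge\frac{|\langle Pe_i,v\rangle|}{\|Pe_i\|}=\frac{|v_i-x|}{r_i},$$
where $x$ is independent of $v_i$. The same holds for $i'$, so
$$\mathbb E\|Pv\|^{-\kappa}\le C(r_i\wedge r_{i'})^\kappa\qquad(0<\kappa\le\beta).\tag{3.2}$$

**Lemma 3.2.** Fix $0<\kappa<\alpha$. For $k=0$, we have $\mathbb E\min(r_i^\kappa,N)\le C$.

*Proof.* The function $\phi(x)=\min(x^\kappa,N)$ is subadditive. Let $a_k=\mathbb E\phi(r_i)$, computed in $T_k$.

For a column $u$ adjacent to $i$, let $v_u$ be that column with row $i$ removed. Let $P_u$ be the left-kernel projection of $T_k$ without row $i$ and column $u$. Testing with
$$f=e_i-\sum_{u\sim i}T_{iu}\frac{P_uv_u}{\|P_uv_u\|^2}$$
gives
$$r_i\le1+\sum_{u\sim i}\frac{|T_{iu}|}{\|P_uv_u\|}.$$
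The bound is trivial if a denominator vanishes. The matrix defining $P_u$ has the law of $T_{k+1}$ and is independent of column $u$. We classify the terms by the number $j$ of nonzero entries of $v_u$.

- **$j=0$.** The column must meet one of the $k$ deleted rows. The expected number of such terms is $O(k/N)$, and each contributes at most $N$.
- **$j=1$.** The expected number is $\theta+o(1)$. Each has the form $|w/w'|\,r$, and contributes at most $\varphi(\kappa)a_{k+1}$ because $\varphi(\kappa)\ge1$.
- **$j\ge2$.** The expected number is $O(1)$. By (3.2), each contributes at most $C\,\mathbb E\phi(r\wedge r')$, for two distinct uniform rows of $T_{k+1}$. By Lemma 3.1, this is at most $C\varepsilon a_{k+1}+C_\varepsilon$.

Since $\theta\varphi(\kappa)<1$, a small $\varepsilon$ gives
$$a_k\le C(1+k)+(1-c)a_{k+1}.$$
Iterate up to $k=\lfloor\log^2N\rfloor$ and use $a_k\le N$. ∎

For a column $t_u$ of $T$, let $P^{(u)}$ project onto the orthogonal complement of the other columns. Put $h_u=P^{(u)}t_u/\|P^{(u)}t_u\|^2$, with $\|h_u\|=\infty$ if the denominator vanishes. When $T$ is injective, the $h_u$ are the rows of $T^+$.

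**Proposition 3.3.**

1. Whp $T$ is injective, and $\sum_u\|h_u\|^\beta=O_{\mathbb P}(N)$.
2. The part of $h_u$ at distance greater than $\ell$ from $u$ tends to zero in probability, as $N\to\infty$ and then $\ell\to\infty$.
3. The empirical law of $\|h_u\|^{-2}$ converges in probability to the law of $\sum_{l\le J}w_l^2/R_{1,l}$, where $J$ is Poisson$(\xi)$ conditioned to be at least two.

*Proof.* Take $\kappa=\beta/2<\alpha$ in Lemma 3.2, and let $Y$ be the average of $\phi(r_i)$ over the rows. Then $Y=O_{\mathbb P}(1)$. The same average $Y^{(u)}$ without column $u$ is at most $Y$. Every column has two nonzero entries, and $(r\wedge r')^\beta\le r^\kappa r'^\kappa$. So (3.2) gives
$$\mathbb E\big[\min(\|h_u\|^\beta,N^2)\mid\text{other columns}\big]\le C(Y^{(u)})^2 .$$
Restricting to $Y^{(u)}\le L$ and summing over $u$ shows that $\sum_u\min(\|h_u\|^\beta,N^2)=O_{\mathbb P}(N)$. Whp no term is truncated, which proves (1).

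The rows adjacent to $u$ are uniform and independent of $P^{(u)}$. By (3.1), each corresponding vector $P^{(u)}e_i$ is close in probability to its local version. Whp these local vectors have disjoint supports, and their squared norms converge to independent copies of $1/R^{(\ell)}\ge1/R_1>0$. Thus $h_u$ is approximated in probability by a function of a bounded ball around $u$, supported in that ball. This gives (2). The concentration of local averages gives (3). ∎

The point of part (1) is that $\beta$ is *larger* than $\alpha$.

## 4. Reduction to the square block

### 4.1. Paths

Let $\mathrm{In}(v)$ be the set of vertices of $\mathcal D$ from which $v$ can be reached, and $\mathrm{Out}(v)$ the set reachable from $v$. Put $\Gamma_v=\mathrm{In}(v)\cup\mathrm{Out}(v)$. Call $v$ *regular* if $\Gamma_v$ induces a tree when orientations are ignored.

Since $ps\to\theta<1$, both explorations are subcritical. Therefore
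$$\mathbb P(|\Gamma_v|>k)\le Ce^{-ck},\qquad \mathbb E[|\Gamma_v|;\,v\text{ irregular}]=O(1/N).\tag{4.1}$$
So the sets $\Gamma_v$ of the irregular vertices contain $O_{\mathbb P}(1)$ vertices in total. Their weights, marks and inverse matrices are tight.

Fix a tree shape with at most $\log^2N$ vertices. The probability that $v$ is regular with $\Gamma_v$ of this shape is $1+o(1)$ times its probability for two independent Poisson$(\theta)$ Galton–Watson trees, uniformly in the shape. Indeed, by (2.2), each exploration step changes the likelihood by a factor $1+O(N^{-1/6})$.

Whp no path is longer than $\log^2N$, and we ignore such paths. A path with $k$ arcs has $|Z_\pi|$ distributed as $e^{V_k}/|w|$, in the notation of Lemma B.2. That lemma gives
$$\mathbb E\sum_\pi\min(1,y|Z_\pi|)^\beta\le CNy^\alpha\qquad(y>0).$$
For $\varepsilon>0$, call $\pi$ *heavy* if $|Z_\pi|>\varepsilon t$, and *light* otherwise. Then
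$$\mathbb E\#\{\text{heavy paths}\}\le C\lambda\varepsilon^{-\alpha},\qquad \mathbb E\sum_{\pi\text{ light}}(|Z_\pi|/t)^\beta\le C\lambda\varepsilon^{\beta-\alpha}.\tag{4.2}$$

### 4.2. Proof of Proposition 2.2

Whp $F$ is surjective and $T$ is injective. The block $S$ is invertible almost surely, because $w$ has no atoms. Then $\ker M=\ker F$ and $\ker M^{\mathsf T}=\ker T^{\mathsf T}$. Inverting (2.1) between the orthogonal complements of these kernels gives
$$M^+=M_0+\sum_{x,y}(S^{-1})_{xy}\,a_xb_y^{\mathsf T},\tag{4.3}$$
where, with each block in its natural position,
$$M_0=F^++T^+-F^+M_{FT}T^+,\qquad a_x=e_x-F^+M_{FS}e_x,\qquad b_y=e_y-\sum_u(M_{ST})_{yu}h_u .$$

*The term $M_0$.* Let $h'_i$ be the columns of $F^+$. Expanding into rank-one terms,
$$t^\beta\,\Theta(M_0/t)\le\sum_i\|h'_i\|^\beta+\sum_u\|h_u\|^\beta+\sum_{i,u}|(M_{FT})_{iu}|^\beta\|h'_i\|^\beta\|h_u\|^\beta .$$
By Proposition 3.3(1) and the independence of $M_{FT}$, the right side is $O_{\mathbb P}(N)$. Since $\beta>\alpha$, we get $\Theta(M_0/t)=o_{\mathbb P}(\lambda)$.

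*Irregular vertices and light paths.* Row $x$ of $S^{-1}$ depends only on the principal submatrix on $\mathrm{Out}(x)$. For regular $x$, the entry $(S^{-1})_{xy}$ is the sum of $Z_\pi$ over paths from $x$ to $y$. By (4.1), replacing the sum in (4.3) by $\sum_\pi Z_\pi a_{x(\pi)}b_{y(\pi)}^{\mathsf T}$ costs $O_{\mathbb P}(1/t)$ in $\Theta(\cdot/t)$.

Given $F$ and $T$, the vectors $a_x$ and $b_y$ are independent of each other and of $S$. Their $\beta$-th moments are $O_{\mathbb P}(1)$. By (4.2), the light paths cost $O_{\mathbb P}(\lambda\varepsilon^{\beta-\alpha})$. The same holds for $B$, since $\mathbb EQ_i^{\beta/2}<\infty$ by Lemma B.3.

*Heavy paths.* Row $y$ of $M_{ST}$ meets an asymptotically Poisson$(\Pi(1))$ number of uniform columns, and whp these are far apart in $T$. By Proposition 3.3(2) and (3), the conditional law of $\|b_y\|^2$ given $T$ converges in probability to that of $Q_1$. A quantile coupling, conditional on $T$, gives i.i.d. marks $q_y\sim Q_1$ with $\|b_y\|^2-q_y\to0$ in probability. These marks are independent of $(F,S,T)$. Construct the $q'_x$ in the same way.

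Define $b_y^\ell$ by restricting each $h_u$ to the ball of radius $\ell$ around $u$. Then $b_y^\ell-b_y$ is small in probability for large $\ell$. The heavy paths have $O_{\mathbb P}(\lambda)=o_{\mathbb P}(N)$ endpoints, and these are independent of the vectors $b_y^\ell$. So, for a given endpoint $y$, whp the support of $b^\ell_y$ is disjoint from those of all other endpoints.

Put $\hat b_y=b_y^\ell/\|b_y^\ell\|$ for endpoints with this property, and $\hat b_y=e_y$ for all other $y$. This family is orthonormal. Define $\hat a_x$ likewise, and let $U,V$ have columns $\hat a_x,\hat b_y$.

Each heavy path contributes at most $2$ to $\Theta((M^+-UBV^{\mathsf T})/t)$. By (4.2), the expected number with $|Z_\pi|>Lt$ is at most $C\lambda L^{-\alpha}$. For each of the others, the expected contribution given $S$ tends to zero as $N\to\infty$ and then $\ell\to\infty$. Letting $\varepsilon\downarrow0$ and $L,\ell\to\infty$ sufficiently slowly proves the first assertion.

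For the second, use the matrix $\sum_{\pi\text{ heavy}}Z_\pi a^\ell_{x(\pi)}(b^\ell_{y(\pi)})^{\mathsf T}$ with $\varepsilon$ and $\ell$ fixed. When $\lambda=1$, it has $O_{\mathbb P}(1)$ nonzero entries. ∎

## 5. Locations of the small singular values

We prove Proposition 2.3. Heavy paths occur in clusters, and we select one vertex from each cluster. Define
$$X_v^2=\sum_{\pi:\,y(\pi)=v}Z_\pi^2q'_{x(\pi)},\qquad Y_v^2=S_{vv}^2\sum_{\pi:\,x(\pi)=v}Z_\pi^2q_{y(\pi)} .$$
For regular $v$, the paths through $v$ contribute to $B$ a rank-one matrix $B_v$ of norm $X_vY_v$. In the Galton–Watson model, (1.4) shows that $X_v$ and $Y_v$ are independent, with
$$X_v\overset d=\sqrt{R_2}/|w|,\qquad Y_v\overset d=\sqrt{R_1}.$$

Put $\tau=\sqrt t$. Call $v$ a *gate* if it is regular, $X_v>\tau$, and $X_z\le\tau$ for all $z\in\mathrm{In}(v)\setminus\{v\}$. A path contains at most one gate. For fixed $\varepsilon>0$, a gate is *active* if $X_vY_v>\varepsilon t$.

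### 5.1. The intensity of gates

**Lemma 5.1.** The expected number of gates with $X_vY_v>ut$ is $(c_\star+o(1))\lambda u^{-\alpha}$ for fixed $u>0$. Among gates with $|\Gamma_v|\le\log^2N$, it is at most $C\lambda u^{-\alpha}$ for all $u>0$.

*Proof.* By Section 4.1, we may compute in the Galton–Watson model. Let $E$ be the event that $X_z\le\tau$ on $\mathrm{In}(v)\setminus\{v\}$. Lemma B.3 gives $\mathbb P(X_v>y)\le Cy^{-\alpha}$. Hence
$$\mathbb P(E^c)\le C\tau^{-\alpha},\qquad J:=\mathbb E[X_v^\alpha;\,E,\ X_v\le\tau]\le C\log\tau .$$

Put $\Sigma=\sum_{z\to v}|S_{zv}/S_{vv}|^\alpha X_z^\alpha$. The Mecke formula and (1.2) give $\mathbb E[\Sigma;E]=J\,\mathbb P(E)$. Therefore
$$\mathbb E[X_v^\alpha;\text{gate}]=\mathbb E[X_v^\alpha-\Sigma;E]-J\,\mathbb P(E^c)\longrightarrow K_2\,\mathbb E|w|^{-\alpha},\tag{5.1}$$
by dominated convergence and Lemma B.3.

By subadditivity,
$$\mathbb E[X_v^\beta;E]\le C+C\,\mathbb E[X_v^\beta;X_v\le\tau]\le C\tau^{\beta-\alpha}.$$
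So the event $X_v>\tau^{3/2}$ contributes $o(1)$ to (5.1). On its complement, $t/X_v\to\infty$. Now condition on $\mathrm{In}(v)$ and use
$$\mathbb P(Y_v>y)\sim\frac{K_1}{\alpha\theta\varphi'(\alpha)}\,y^{-\alpha}.$$
Since $s/N\to\theta/(d_1+d_2)$, this gives the constant (1.5). The uniform bound follows from $\mathbb P(Y_v>y)\le Cy^{-\alpha}$. ∎

### 5.2. Gates separate the heavy paths

Call an active gate $v$ *isolated* if $\Gamma_v\cap\Gamma_{v'}=\emptyset$ for every other active gate $v'$.

**Lemma 5.2.** The number of heavy paths that contain no gate is $o_{\mathbb P}(\lambda)$. Conditionally on $v$ being an active gate, whp it is isolated.

*Proof.* By (4.1), the expected number of paths longer than $\log^2t$, and of vertices with $|\Gamma_v|>\log^2t$, is $o(\lambda)$. Also, whp every irregular vertex has $X_v\le\tau$.

A heavy path $\pi$ has $X_{y(\pi)}>\tau$. So $y(\pi)$ is regular and $\mathrm{In}(y(\pi))$ contains a gate $v$. If $v\notin\pi$, then $\mathrm{In}(v)$ is disjoint from $\pi$. Given $\pi$ and its weights, a first moment bound over the paths from $v$ to $\pi$ shows that this has probability $O(\tau^{-\alpha}\log^2t)$. With (4.2), this proves the first claim.

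For the second, condition on $\Gamma_v$, with $v$ active and $|\Gamma_v|\le\log^2t$. Reveal $\Gamma_x$ for every $x\in\Gamma_v$, and then $\Gamma_{v'}$ for every vertex $v'$ so found. These explorations are subcritical, so whp they produce a tree with at most $\log^3t$ vertices.

Put $\bar w=\max(|w|,|w|^{-1})$, and choose $\kappa>0$ with $\theta(\mathbb E\bar w^\kappa)^2<1$. By a first moment bound with exponent $\kappa$, whp the product of $\bar w$ over the new arcs and diagonal entries of any revealed directed path is at most $t^{1/50}$. Whp all new marks obey the same bound.

No other gate lies in $\Gamma_v$. Suppose $v'\notin\Gamma_v$ and $\Gamma_{v'}$ meets $\Gamma_v$. By the tree property, exactly one of $\mathrm{Out}(v')$ and $\mathrm{In}(v')$ meets $\Gamma_v$.

- In the first case, $X_{v'}\le t^{1/10}<\tau$, so $v'$ is not a gate.
- In the second case, all paths from $\Gamma_v$ to $v'$ leave $\Gamma_v$ at one vertex $z\in\mathrm{In}(v)\setminus\{v\}$. Since $X_z\le\tau$, we get $X_{v'}\le t^{1/10}\tau$. Also $Y_{v'}\le t^{1/10}$, so $v'$ is not active. ∎

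### 5.3. Proof of Proposition 2.3

Let $B'$ be the sum of $B_v$ over the isolated active gates. These summands occupy disjoint rows and columns. So the positive singular values of $B'$ are exactly the corresponding numbers $X_vY_v$.

The paths without a gate contribute $o_{\mathbb P}(\lambda)$ to $\Theta((B-B')/t)$. This follows from (4.2) and Lemma 5.2, applied with an arbitrarily small threshold for heaviness. The active gates that are not isolated also contribute $o_{\mathbb P}(\lambda)$. By Lemma 5.1, the inactive gates contribute $O_{\mathbb P}(\lambda\varepsilon^{1-\alpha})$. These estimates survive the bounded tilt $g_S$. By (1.6), it remains to prove the two limit statements for the numbers $X_vY_v/t$ at active gates.

Let $I\subset(\varepsilon,\infty)$ be a finite union of intervals. Let $\mathcal A$ count the gates with $X_vY_v/t\in I$, and let $\Lambda=\mathbb E\mathcal A$ in the untilted model. Conditioning on $\Gamma_v$ prescribes only the vertex data on $\Gamma_v$ and some arcs with an endpoint there. We may therefore sample the graph conditioned on $v$ being counted in two steps: choose $\Gamma_v$, and overwrite these variables in an independent unconditioned copy.

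Both graphs contain the same graph $\mathcal D^-$ on the complement of $\Gamma_v$. Whp:

- no active gate $v'$ of the unconditioned copy has $\Gamma_{v'}$ meeting $\Gamma_v$;
- no active gate $v'$ of $\mathcal D^-$ has $\Gamma_{v'}$ adjacent to $\Gamma_v$ in either graph;
- no directed cycle meets $\Gamma_v$ in either graph.

The first two claims hold because the sets $\Gamma_{v'}$ of active gates cover an expected fraction $O(t^{-\alpha}\log^2t)$ of the vertices. The third holds by subcriticality.

Together with Lemma 5.2, this shows that whp overwriting raises $\mathcal A$ by exactly one. It also leaves $g_S$ unchanged, because perfect matchings of $S$ correspond to collections of disjoint directed cycles. Writing $\mathbb E_g$ for the tilted expectation, we obtain
$$\mathbb E_g[\mathcal Af(\mathcal A)]=\Lambda\,\mathbb E_gf(\mathcal A+1)+o(\Lambda),\qquad\text{uniformly over }|f|\le1.\tag{5.2}$$

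If $\lambda=1$, take $f=\mathbf 1_{\{k\}}$. Then (5.2) is the recursion that characterizes the Poisson law, as in the Chen–Stein method. Convergence of the counts on all such sets $I$ gives convergence of the point process.

If $\lambda\to\infty$, take $f(k)=\max(-1,\min(1,k/\Lambda-1))$. Then (5.2) gives $\mathbb E_g[(\mathcal A/\Lambda-1)f(\mathcal A)]\to0$, so $\mathcal A/\Lambda\to1$ in probability. In both cases, Lemma 5.1 identifies $\Lambda$. ∎

## 6. Square matrices with $d>e$

We prove Theorem 1.5(2). By Lemma A.1, the solutions of (1.1) are $(\xi,\zeta)$, $(\zeta,\xi)$ and $(t_0,t_0)$, where we take $\zeta<\xi$. Moreover, $\Psi(t_0)<\Psi(\xi)$.

We use the following description of $\mu$ from [3]. Take a Poisson$(d)$ Galton–Watson tree with root $o$ and i.i.d. edge weights, and let $0<\eta\le1$. There are variables $h_v\in(0,1/\eta]$, each given by the same function of the subtree below $v$, such that
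$$Z_v:=\frac1{h_v}=\eta+\sum_{z\text{ child of }v}w_z^2h_z,\qquad \mathbb E[\eta h_o]=\int\frac{\eta^2}{x^2+\eta^2}\,d\mu(x).$$

### 6.1. Vertex types

Let $\mathcal W_0=\emptyset$, and let $v\in\mathcal W_{k+1}$ if every child of $v$ has a child in $\mathcal W_k$. Call $v$ *white* if it lies in some $\mathcal W_k$, and *open* if it has no white child. A vertex is white exactly when it has no open child. By induction on $k$, white vertices are open.

The probability of being white is the least fixed point of $x\mapsto\exp(-de^{-dx})$, which is $\zeta/d$. The probability of being open is $e^{-\zeta}=\xi/d$.

Let $Z^{\rm op}$ and $Z^{\rm wh}$ have the laws of $Z_o$ given that $o$ is open and white, respectively. Poisson thinning gives, with $(j_k)$ as in (1.3),
$$Z^{\rm op}\overset d=\eta+\sum_kw_k^2\Big(Z^{\rm wh}_k+\sum_{l\le j_k}\frac{w_{kl}^2}{Z^{\rm op}_{kl}}\Big)^{-1}.\tag{6.1}$$
The same equation holds with the two types exchanged and $\xi,\zeta$ exchanged.

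For $v\in\mathcal W_k$, induction on $k$ bounds $Z_v/\eta$ by a finite random variable that does not depend on $\eta$. So $Z^{\rm wh}/\eta$ is tight, and Lemma B.1 gives
$$\mathbb E(Z^{\rm wh})^{\kappa/2}\le C\eta^{\kappa/2}\qquad(0<\kappa<\alpha).\tag{6.2}$$

For a child $z$ of $o$, put $\omega_z=w_z^2h_z/Z_o$, so that $\sum_z\omega_z=1-\eta h_o$. Cutting the edge $oz$ leaves two rooted trees, and $\omega_z$ is symmetric in them. By the Mecke formula, the two trees can be exchanged inside expectations of sums weighted by $\omega_z$.

Apply this to the event that one tree is white and the other is not open. If $J$ is the number of white children of $o$, the result is
$$\mathbb E[1-\eta h_o;\,o\text{ white}]=\mathbb E\Big[\sum_{z\text{ white}}\omega_z;\,J\ge2\Big].$$
Put $Z'=\eta+\sum_{z\text{ not white}}w_z^2h_z$. It has the law of $Z^{\rm op}$ and is independent of the white children. Since $\mathbb P(o\text{ white})-\mathbb P(J\ge2)=\Psi(\xi)/d$, we get
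$$\mathbb E[\eta h_o]=\frac{\Psi(\xi)}d+\Delta(\eta),\qquad \Delta(\eta)=\mathbb E[\eta h_o;\,o\text{ not white}]+\mathbb E[Z'/Z_o;\,J\ge2].\tag{6.3}$$

**Lemma 6.1.** As $\eta\downarrow0$, the family $Z^{\rm op}$ is tight, and no subsequential limit is identically zero.

*Proof.* A subsequential limit $h\in[0,\infty]$ of $h_o$ satisfies $h\overset d=1/\sum_zw_z^2h_z$. Thus $(d\,\mathbb P(h>0),\,d\,\mathbb P(h=\infty))$ solves (1.1), and equals $(\xi,\zeta)$ or $(t_0,t_0)$.

In the second case, $h\in\{0,\infty\}$. Apply the exchange identity to the event that the value of $h$ on one tree exceeds $1$. The number $J'$ of children with $h_z>1$ is asymptotically Poisson$(t_0)$, and the identity reads
$$\mathbb P(J'\ge1)=\mathbb P(J'=1)+\mathbb P(J'=0)-\mathbb E[\eta h_o]+o(1).$$
Hence $\mathbb E[\eta h_o]\to\Psi(t_0)/d$, which contradicts (6.3).

So the first case holds. A vertex that is not open has a white child, and therefore $h_v\to0$. These vertices account for all the mass of $h$ at zero, which proves tightness. Finally, $\mathbb P(0<h<\infty)=(\xi-\zeta)/d>0$. ∎

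### 6.2. Proof of Theorem 1.5(2)

*Upper bound.* Lemmas 6.1 and B.1 give $\mathbb E(Z^{\rm op})^{\kappa/2}\le C$ for $\kappa<\alpha$. A root that is not white has an open child $z$, so $\eta h_o\le\min(1,\eta Z_z/w_z^2)$. If $z$ is a white child, then $Z'/Z_o\le\min(1,Z'Z_z/w_z^2)$. With (6.2), these bounds give $\Delta(\eta)\le C\eta^{\kappa/2}$. In particular $\mu(\{0\})=\Psi(\xi)/d$, and
$$\Delta(\eta)=\int_{x\ne0}\frac{\eta^2}{x^2+\eta^2}\,d\mu(x).$$

*Lower bound.* Fix $b\in(\alpha/2,\beta/2]$. By (6.1), any subsequential limit $Z^*$ of $Z^{\rm op}$ stochastically dominates $\sum_{k\le D}C_kZ^*_k$. Iterate this for $\ell$ generations and keep one surviving line, chosen independently of the weights. The survival probability is at least $c\theta^\ell$, so
$$\mathbb E(Z^*)^b\ge c\,(\theta\varphi(2b))^\ell\,\mathbb E(Z^*)^b\qquad\text{for all }\ell.$$
As $\theta\varphi(2b)>1$ and $Z^*\not\equiv0$, this forces $\mathbb E(Z^*)^b=\infty$.

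Put $f(x)=\min(x,\delta/\eta)^b$. By Fatou's lemma, $\mathbb Ef(Z^{\rm op})\to\infty$ for fixed $\delta$. Let $G_k$ be the terms of (6.1) with $j_k=1$. Then
$$f(Z^{\rm op})\ge\max_kf(G_k)\ge\sum_kf(G_k)-\sum_{k\ne k'}(G_kG_{k'})^{b/2}.$$
The last sum has bounded mean, since $b<\alpha$.

Restrict the two weights in $G_k$ to a large compact subset of $\mathbb R\setminus\{0\}$, and $Z_k^{\rm wh}/\eta$ to a large bounded set. If $\delta$ is small and $Z^{\rm op}_{k1}\le\delta^2/\eta$, then the ratio of $f(G_k)$ to $C_k^bf(Z^{\rm op}_{k1})$ is as close to one as we wish. Since $\theta\varphi(2b)>1$, we obtain
$$\mathbb Ef(Z^{\rm op})\ge(1+c)\,\mathbb E[f(Z^{\rm op});\,Z^{\rm op}\le\delta^2/\eta]-C .$$
It follows that $\mathbb E[f(Z^{\rm op});Z^{\rm op}>\delta^2/\eta]\to\infty$. Hence $\mathbb P(Z^{\rm op}>\delta^2/\eta)\ge\eta^b$ for small $\eta$. Since $h_z\le1/\eta$, the last term of (6.3) is then at least $c\eta^b$.

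*Conclusion.* We have shown $\Delta(\eta)=\eta^{\alpha/2+o(1)}$. By the symmetry of $\mu$, for every $\varepsilon>0$,
$$\mu((0,\sigma])\le\Delta(\sigma),\qquad \Delta(\sigma^{1+\varepsilon})\le2\mu((0,\sigma])+2\sigma^{2\varepsilon}\Delta(\sigma).$$
The last term is negligible because $\alpha/2<2$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

## Appendix A. Facts about bipartite Erdős–Rényi graphs

**Lemma A.1.** For $x\ge0$, let $\Psi(x)=d_1e^{-x}+x\log(d_2/x)+x-d_2$. Its critical points correspond to the solutions of (1.1), with $\Psi(\xi)=\xi+\zeta+\xi\zeta-d_2$. Unless $d_1=d_2=e$, every maximizer is nondegenerate and has $\theta<1$. The maximizer is unique unless $d_1=d_2>e$. In that case, (1.1) has two maximizing solutions, which are mirror images, and one further solution, which is symmetric.

*Proof.* The first claim follows from $\Psi'(x)=\log(d_2/x)-d_1e^{-x}$. At a critical point, $\Psi''=\zeta-1/\xi$ and $\Psi'''=1/\xi^2-\zeta$. Both vanish at a degenerate maximum, which forces $\xi=\zeta=1$ and $d_1=d_2=e$.

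We have $x\Psi''(x)=d_1xe^{-x}-1$. For $d_1\le e$, the function $\Psi$ is strictly concave. For $d_1>e$, it has at most three critical points, and two concavity intervals that do not depend on $d_2$. Each interval contains at most one maximizer. Since $d_2$ enters through $x\log d_2$ and a constant, every maximizer for a smaller $d_2$ is at most every maximizer for a larger one. So at most one value of $d_2$ has two maximizers.

That value is $d_2=d_1$. Indeed, the symmetric solution has $t_0e^{t_0}=d_1>e$, so $\Psi''(t_0)>0$. A maximizing solution is therefore not symmetric, and its mirror image also maximizes. ∎

**Lemma A.2.** The planted block $T$ of Section 3 satisfies the strict Hall condition with probability at least $c$. The graph $\mathcal D$ is acyclic with probability at least $c$.

*Proof.* A minimal set $J$ of columns violating the condition has exactly $|J|$ neighbouring rows, and can be matched to them. The resulting square submatrix is almost surely invertible, so all its rows have $r_i=\infty$. By Lemma 3.2, the expected number of such rows is $O(1)$. Hence a minimal violation with $|J|>L$ has probability at most $C/L$.

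A minimal violation with $|J|\le L$ that contains a column of degree at least three spans more edges than vertices. This has probability $O_L(1/N)$. Otherwise, the columns of degree two, viewed as edges between rows, contain a cycle. They form a uniform random multigraph of mean degree $\theta+o(1)<1$, which is acyclic with probability bounded below [13]. Taking $L$ large proves the first claim.

By Harris's inequality, $\mathcal D$ is acyclic with probability at least $\prod_{k\ge2}(1-p^k)^{s^k/k}\ge c$. ∎

**Proof of Proposition 2.1.** By uniqueness of the decomposition, conditioning on the partition imposes the zero blocks and separate conditions on $F$, $S$ and $T$. The strict Hall condition implies that degrees are at least two. So $T$ and $F$ have their planted laws conditioned on that property. Choosing a uniform perfect matching gives the stated form of $g_S$. An acyclic $\mathcal D$ gives a unique perfect matching, so Lemma A.2 bounds all three densities.

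It remains to prove (2.2). Consider dimensions $(n',m')=(n,m)+o(N)$, and let $\xi,\zeta$ be the maximizing solution for $(d_1,d_2)=(pm',pn')$. Take $n_T,m_F,s$ within $O(1)$ of $\xi/p,\ \zeta/p,\ \theta/p$. Put $\psi(x)=1-e^{-x}(1+x)$. By Lemma A.2, the decomposition has exactly these sizes with probability at least
$$c\binom{n'}{n_T,s,n_F}\binom{m'}{m_F,s,m_T}(1-p)^{n_Tm_F+n_Ts+sm_F}\;s!\,p^s\;\psi(\xi)^{m_T}\psi(\zeta)^{n_F}.$$

The row proportions are $(e^{-\zeta},\zeta e^{-\zeta},\psi(\zeta))+O(1/N)$, and the column proportions are the same with $\xi$ in place of $\zeta$. By Stirling's formula, the display is at least
$$N^{-C}\,e^{\zeta(n_T+s)+\xi(m_F+s)}\,\theta^{-s}\cdot e^{-(1+\xi+\zeta)s}\cdot(\theta/e)^s\ \ge\ N^{-C'},$$
because $\zeta n_T$ and $\xi m_F$ both equal $s+O(1)$.

The matching number is $\nu=n'+m'-n_T-m_F-s$. Changing one column changes it by at most one. McDiarmid's inequality and the polynomial lower bound show that whp
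$$\nu=p^{-1}\Upsilon(pm',pn')+O(\sqrt N\log N),\qquad \Upsilon(d_1,d_2)=d_1-\max\Psi .\tag{A.1}$$
By Lemma A.1, $\Upsilon$ is smooth near the given parameters, with $\partial\Upsilon/\partial d_1=1-e^{-\xi}$.

Now add columns one at a time. Each raises $\nu$ with conditional probability $1-(1-p)^{n_T}$, where $n_T$ is the current value. The rows of $T$ are almost surely those lying in the span of the other rows of $M$, so $n_T$ never increases. Let $k=\lfloor N^{3/4}\rfloor$. By Azuma's inequality, whp
$$\nu(m+k)-\nu(m)-\sqrt N\le k(1-e^{-pn_T})\le\nu(m)-\nu(m-k)+\sqrt N,$$
with $n_T$ evaluated at $m$ columns. By (A.1), both differences equal $k(1-e^{-\xi})+O(\sqrt N\log N)$. Hence $pn_T=\xi+O(N^{-1/4}\log N)$. Adding rows gives the same estimate for $m_F$, and the formula for $\nu$ gives it for $s$. ∎

## Appendix B. Technical lemmas

**Lemma B.1.** Let $0<\kappa<\alpha$. Consider a tight family of nonnegative variables $Z$ with $\mathbb EZ^{\kappa/2}<\infty$. Suppose each $Z$ is stochastically dominated by the right side of (1.3) with $R_{kl}\overset d=Z$. Then $\sup\mathbb EZ^{\kappa/2}<\infty$. The same holds with $\xi$ and $\zeta$ exchanged.

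*Proof.* A term with $j_k\ge2$ is at most $w_k^2\max(w_{k1}^{-2},w_{k2}^{-2})\min(Z_{k1},Z_{k2})$. With $a=\mathbb EZ^{\kappa/2}$, subadditivity gives
$$a\le1+\theta\varphi(\kappa)a+C\big(L^{\kappa/2}+\mathbb P(Z>L)\,a\big).$$
Choose $L$ so that the total coefficient of $a$ on the right is less than one. ∎

**Lemma B.2.** Let $V_k$ be a random walk with steps distributed as $\log|w/w'|$. For $a>\alpha$ and $y>0$,
$$\sum_{k\ge0}\theta^k\,\mathbb E\min(1,ye^{V_k})^a\le C_ay^\alpha .$$
For large $y$, we also have $\sum_k\theta^k\,\mathbb P(e^{V_k}>y)\ge cy^{-\alpha}$.

*Proof.* By (1.2), $\sum_k\theta^ke^{\alpha x}\,\mathbb P(V_k\in dx)$ is the renewal measure of a nonarithmetic walk with mean $\theta\varphi'(\alpha)\in(0,\infty)$. By Blackwell's theorem, its mass on $[x,x+1]$ is bounded above for all $x$, and bounded below for large $x$. Sum over unit intervals. ∎

**Lemma B.3.** Under Assumptions 1.1 and 1.2, $\mathbb EQ_i^{\beta/2}<\infty$, the expectation defining $K_i$ converges absolutely, $K_i>0$, and
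$$\mathbb P(R_i>y^2)\sim\frac{K_i}{\alpha\theta\varphi'(\alpha)}\,y^{-\alpha}\qquad(y\to\infty).$$

*Proof.* The iterates $R^{(\ell)}$ are tight by Lemma 3.1. So Lemma B.1 gives $\mathbb ER_i^{\kappa/2}<\infty$ for $\kappa<\alpha$. A term of $Q_i$ is at most $w_k^2\sqrt{R_{k1}R_{k2}}/|w_{k1}w_{k2}|$, and $\beta/2<\alpha$. Hence $\mathbb EQ_i^{\beta/2}<\infty$.

Put $a=\alpha/2$. The integrand of $K_i$ lies between $-\sum_{k\ne k'}(C_kR_{i,k}C_{k'}R_{i,k'})^{a/2}$ and $Q_i^a$. Both bounds are integrable.

We use [18, Theorem 4.1] in the case $a\le1$. It assumes that $\log C_k$ is nonarithmetic, that $\mathbb EQ^a<\infty$, and that
$$\mathbb E\sum_kC_k^a=1,\qquad 0<\mathbb E\sum_kC_k^a\log C_k<\infty,\qquad \mathbb E\Big(\sum_kC_k^{a/(1+\varepsilon)}\Big)^{1+\varepsilon}<\infty$$
for some $\varepsilon\in(0,1)$. It concludes that the solution of $R=Q+\sum_kC_kR_k$ obtained by summing over the branching tree satisfies
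$$x^a\,\mathbb P(R>x)\longrightarrow\frac{\mathbb E[R^a-\sum_k(C_kR_k)^a]}{a\,\mathbb E\sum_kC_k^a\log C_k}.$$
These hypotheses hold for (1.4), whose tree is almost surely finite. The denominator equals $\alpha\theta\varphi'(\alpha)$.

It remains to show $K_i>0$. For a vertex $v$ of this tree, let $e^{2V_v}$ be the product of the $C_k$ along its ancestral line. Let $G$ count the vertices with $e^{V_v}>y$. Lemma B.2 gives $\mathbb EG\ge cy^{-\alpha}$. Given $V_v$, the expected number of counted descendants of $v$, including $v$, is at most $C\min(1,e^{V_v}/y)^\alpha$. Splitting pairs at their last common ancestor,
$$\mathbb EG^2\le C\,\mathbb E\sum_v\min(1,e^{V_v}/y)^{2\alpha}\le Cy^{-\alpha}.$$
Since $Q_i\ge1$, we get $\mathbb P(R_i>y^2)\ge\mathbb P(G\ge1)\ge(\mathbb EG)^2/\mathbb EG^2\ge cy^{-\alpha}$. ∎
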